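\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The Width--Complexity Tradeoff\\ in Three-Layer Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the learning coefficient, or real log canonical threshold, of the three-layer $\tanh$ network with one output, for every input dimension $N\ge2$, every width, and every true network. Exact values were previously available only for $N=1$ or for very small widths. We view the redundant units as a multi-antenna channel and apply the operating-region analysis of Azarian and El Gamal to its singular values. The learning coefficient turns out to be an explicit piecewise linear function of the width $H$. Each redundant unit costs exactly $1/2$ up to a critical width, and the total cost eventually grows like $H^{N/(N+1)}$.
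\end{abstract}

\section{Problem Formulation}

How much does a Bayesian learner pay for a hidden unit that it does not need? In a regular model, every parameter adds $\frac12\ln\nu$ to the free energy of $\nu$ samples. A network with redundant units is not regular. Its spare units can be switched off, can imitate true units, or can cancel one another, and the price is set by the cheapest of these options.

We study the regression model with standard Gaussian noise and mean
\begin{equation}\label{net}
f_\theta(x)=\sum_{j=1}^H a_j\tanh(b_j\cdot x),\qquad a_j\in\R,\quad b_j,x\in\R^N .
\end{equation}
The law of $x$ has compact support with non-empty interior. The true function $f_*$ has the form \eqref{net} with $r\le H$ units $(a_j^*,b_j^*)$, where the $a_j^*$ are non-zero and the $b_j^*$ are non-zero and distinct up to sign. Each $(a_j,b_j)$ ranges over a closed ball about the origin that contains the true units in its interior. The prior has a positive continuous density. The \emph{learning coefficient} $\lambda$ is defined by
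\begin{equation}\label{lam}
\Pr\{\|f_\theta-f_*\|_{L^2}\le\epsilon\}\doteq\epsilon^{2\lambda},
\end{equation}
where $\doteq$ means that the ratio of the logarithms tends to one as $\epsilon\to0$. Watanabe \cite{Wbook} showed that the excess free energy is asymptotic to $\lambda\ln\nu$, and the mean Bayes generalization error to $\lambda/\nu$.

The problem of evaluating $\lambda$ for \eqref{net} goes back to the upper bounds of \cite{W01}. It is solved for $N=1$ \cite{AW05,AN12}, where the basic case reads as follows.

\begin{theorem}[Aoyagi and Watanabe \cite{AW05}]
If $N=1$ and $r=0$, then $\lambda=(H+i^2+i)/(4i+2)$, where $i=\lfloor\sqrt H\rfloor$.
\end{theorem}

For $N\ge2$, Aoyagi reduced the problem to \emph{Vandermonde matrix-type singularities}. She obtained general upper bounds, and exact values for a few hidden units \cite{AN12,A13,A19}. Kurumadani \cite{K26} recently gave upper bounds for a wider class of activations. To our knowledge, no matching lower bound for general width has been found for any $N\ge2$.

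Two guesses suggest themselves.
\begin{enumerate}
\item A redundant unit is switched off by the single condition $a_j=0$, so it should cost $1/2$.
\item When that is not optimal, the redundant vectors $b_j$ should shrink at the same rate in all directions.
\end{enumerate}
Neither is correct in general. For $N=2$ and $r=0$, the first fails from $H=5$ onwards. The second predicts $2\lambda=6$ at $H=7$, whereas the true value is $88/15$. We shall see, however, that each guess is exact on its own ranges of $H$.

The throughput-reliability tradeoff of multi-antenna channels \cite{AE05} shows the same pattern, and for a related reason. That work, building on \cite{ZT03}, passes to the logarithms of the singular values of the channel and leaves the relative size of the large parameters unspecified. In each \emph{operating region}, it then chooses a multiplier that cancels the unknown ratio. We carry out this program for a channel whose entries are monomials in the $b_j$. The new difficulty is that such a channel can also lose rank because the points $b_j$ lie near a curved variety. Most of our work goes into showing that this never lowers the cost.

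Section~\ref{main} states the tradeoff for the two singularities that occur. Section~\ref{app} applies it to networks, and Section~\ref{conc} lists what remains open. Complete proofs are in the Appendix. From now on $N\ge2$.

\section{The Width--Complexity Tradeoff}\label{main}

Let $\cD$ be one of the two sets of degrees
\[
\cD_o=\{1,3,5,\dots\}\quad(\text{step }q=2),\qquad \cD_c=\{2,3,4,\dots\}\quad(\text{step }q=1).
\]
The first describes redundant units near the origin, and the second describes units clustered at a true unit. For $h$ units, consider the moments
\[
M_\alpha=\sum_{j=1}^h a_jb_j^\alpha,\qquad \alpha\in\mathbb N^N,\quad |\alpha|\in\cD .
\]
The ideal $I$ of these polynomials is generated by those with $|\alpha|\le L$, for any large $L$. Define $\Lambda(h)$ by
\[
\operatorname{vol}\{(a,b):|M_\alpha|\le\epsilon\text{ for }|\alpha|\le L\}\doteq\epsilon^{\Lambda(h)},
\]
the volume being taken in a small neighborhood of the origin. We write $\Lambda_o$ and $\Lambda_c$ for the two cases. Finally, put
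\[
D_k=\sum_{|\alpha|\in\cD,\ |\alpha|\le k}1,\qquad \kappa_k=\frac1N\sum_{|\alpha|\in\cD,\ |\alpha|\le k}|\alpha| ,
\]
and, for $k\in\cD$ and $0\le n\le N$,
\begin{equation}\label{F}
F_{k,n}(h)=D_k+\frac{n\,(h-\kappa_k+N-n)}{k+q}+\frac{(N-n)(h-\kappa_k-n)}{k}.
\end{equation}

\begin{theorem}\label{T2}
For both sets $\cD$, all $N\ge2$ and all $h\ge0$,
\begin{equation}\label{trade}
\Lambda(h)=\min\Big\{h,\ \min_{k,n}F_{k,n}(h)\Big\},
\end{equation}
where $(k,n)$ ranges over the pairs with $\frac n{k+q}+\frac{N-n}k<1$. The same number is the complex log canonical threshold of $I$.
\end{theorem}

\begin{proof}[Proof (Sketch)]
The upper bound follows from the Wishart distribution. For the lower bound we transpose the channel, which replaces the weights $a_j$ by a random polynomial that must be small at all the points $b_j$. We rescale the set on which it is small by an ellipsoid with unknown axes. An interpolation inequality then shows that any remaining thinness of the set costs at least as much as it gains. In each operating region, a suitable choice of monomials cancels the unknown axes. See Section~\ref{pf2}.
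\end{proof}

To interpret \eqref{F}, let $\mathbf V=(b_j^\alpha)$ and $\rho=\epsilon^{-2}$. For fixed $b$, the volume of the admissible $a$ is comparable to $\det(\mathbf I+\rho\mathbf V\mathbf V^T)^{-1/2}$. This is $2^{-\mathcal I}$, where $\mathcal I$ is the mutual information of the real channel $\mathbf V$. Suppose that the $h\times N$ matrix $(b_j)$ has singular values $\epsilon^{w_1}\le\dots\le\epsilon^{w_N}$. The total cost is then at most
\begin{equation}\label{G}
G(w)=\sum_{i=1}^N(h-N+2i-1)\,w_i+\sum_{|\alpha|\in\cD}(1-\alpha\cdot w)^+ .
\end{equation}
The first sum is the outage exponent of \cite{ZT03,AE05}, and the second bounds the mutual information. The line $F_{k,n}$ is the value of $G$ when $N-n$ of the $w_i$ equal $1/k$ and the other $n$ equal $1/(k+q)$.

Consecutive lines meet at the \emph{corners}
\begin{equation}\label{corner}
h_{k,n}=\kappa_k+2n-N+1,\qquad 0\le n\le N-1 .
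\end{equation}
For large $k$, the long region $\kappa_k+N-1\le h\le\kappa_{k+q}-N+1$ is therefore governed by isotropic shrinking. In the short region around $\kappa_k$, the directions change their rate one at a time, at every second added unit. For $N=2$ the first values are
\[
\begin{array}{c|cccccccccc}
h&1&2&3&4&5&6&7&8&9&10\\ \hline
\Lambda_o&1&2&3&4&14/3&16/3&88/15&32/5&34/5&36/5\\
\Lambda_c&1&2&17/6&11/3&13/3&5&17/3&19/3&83/12&15/2
\end{array}
\]

\section{Applications}\label{app}

Theorem~\ref{T2} determines the learning coefficient of every network of the form \eqref{net}.

\begin{theorem}\label{T3}
If $r=0$, then $2\lambda=\Lambda_o(H)$. If $1\le r\le H$, then
\[
2\lambda=r(N+1)+\min\{\Lambda_o(H-r),\ \Lambda_c(H-r)\}.
\]
For $N\ge3$ the minimum always equals $\Lambda_o(H-r)$.
\end{theorem}

\begin{proof}[Proof (Sketch)]
Near an exact fit the units form groups, whose costs add. A Fourier comparison reduces each group to one of the two singularities. By concavity, it is cheapest to put all redundant units in one group. See Section~\ref{pf3}.
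\end{proof}

Thus the bound $\lambda\le\frac12(r(N+1)+H-r)$, which comes from switching units off, is exact up to a critical redundancy and strict beyond it. For $N=2,3,4,5,6$, the equality $\Lambda_o(h)=h$ holds precisely for $h\le4,\,16,\,56,\,211,\,764$, respectively. At the other extreme, $D_k\sim k^N/(2N!)$ and $\kappa_k\sim k^{N+1}/(2(N+1)!)$ for $\cD_o$. Hence, for fixed $N$ and $r$,
\[
\lambda\sim\frac{N+1}{2\,\big(2(N+1)!\big)^{1/(N+1)}}\;H^{N/(N+1)}\qquad(H\to\infty).
\]

\section{Conclusions}\label{conc}

The learning coefficient of \eqref{net} is piecewise linear in the width. On each piece, either the redundant units are switched off or their input weights shrink at no more than two rates. We have not treated networks with several outputs or with bias terms. We have also not determined the power of $\log(1/\epsilon)$ hidden in \eqref{lam}.

\section{Acknowledgment}

Besides \cite{AE05}, this paper owes several ideas to earlier work. The reduction to moments is Aoyagi's, and upper bounds of the type \eqref{G} appear in \cite{AN12,A13}; our main contribution is the converse. Counting polynomials through the rigidity of their sublevel sets is inspired by Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Rescaling until a set is no longer flat is in the spirit of Bourgain and Guth \cite{BG}. Projecting a variety from its own points is a classical device of algebraic geometry.

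\section{Appendix}

\subsection{Proof of Theorem~\ref{T2}}\label{pf2}

Fix $h\ge1$, and take $L$ larger than all degrees used below. Let $\Lambda_\C$ be the log canonical threshold of $I$ on $\C^{h(N+1)}$. It is the minimum of $(k_E+1)/a_E$ over the divisors $E$ of a log resolution, where $k_E$ and $a_E$ are the orders along $E$ of the Jacobian and of $I$. The real exponent $\Lambda$ is the same minimum over a subset of the divisors \cite{Wbook}. Hence $\Lambda_\C\le\Lambda$.

\subsubsection*{Step 1: the upper bound}

Taking all $|a_j|\lesssim\epsilon$ gives $\Lambda\le h$. Let $h\ge N$, let $w$ minimize $G$ over $w_1\ge\dots\ge w_N>0$, and suppose that $G(w)<h$. Put $\Theta=\{\alpha:|\alpha|\in\cD,\ \alpha\cdot w<1\}$. The right derivative of $G((1+\eta)w)$ at $\eta=0$ is $G(w)-|\Theta|$, so $|\Theta|<h$.

Write the matrix $(b_j)$ as $U\operatorname{diag}(s)R$, where $U$ has orthonormal columns and $R$ is orthogonal. The density of $s$ is proportional to $\prod s_i^{h-N}\prod_{i<l}|s_i^2-s_l^2|$. So the event that $s_i\epsilon^{-w_i}\in[i,i+\frac12]$ for all $i$ has exponent $\sum(h-N+2i-1)w_i$.

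A rotation changes the norm of the moments by a bounded factor, so we may take $R$ to be the identity. Then $M_\alpha(a,b)=s^\alpha M_\alpha(a,U)$, which is $O(\epsilon)$ for $\alpha\notin\Theta$.

The span of the monomials in $\Theta$ is invariant under triangular substitutions. By Gram--Schmidt, these monomials are therefore linearly independent on the rows of almost every $U$. For such $U$, the map $a\mapsto(M_\alpha(a,U))_{\alpha\in\Theta}$ is a submersion at $0$. The admissible $a$ thus have volume $\gtrsim\prod_{\Theta}\epsilon^{1-\alpha\cdot w}$, locally uniformly in $U$. This proves
\begin{equation}\label{upper}
\Lambda(h)\le\min\{h,\min_wG(w)\}\le F_{k,n}(h)\qquad\text{for }h\ge N\text{ and all }k,n .
\end{equation}

\subsubsection*{Step 2: transposing the channel}

Let $\mathcal P\cong\C^D$ be the span of the $x^\alpha$ with $|\alpha|\in\cD$ and $|\alpha|\le L$. Consider the ideal $I'=(P(b_1),\dots,P(b_h))$ on $\mathcal P\times\C^{Nh}$.

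By Musta\c t\u a's theorem \cite{Mu}, the log canonical threshold of an ideal on affine space is $\min_{e\ge1}c_e/e$, where $c_e$ is the codimension of its set of zeros over $\C[t]/(t^e)$. Over this ring, a matrix $(b_j^\alpha)$ and its transpose have images of the same complex dimension. Stratifying $b$ by that dimension shows that $I$ and $I'$ have the same $c_e$. Thus $I'$ also has threshold $\Lambda_\C$.

Write $\ord$ for the order of vanishing along $t=0$. A \emph{family of type} $(p,m,e)$ is a pair of holomorphic maps $P(t,v)\in\mathcal P$ and $\Phi(t,v,u)\in\C^N$, defined near the origin of $\C\times\C^D\times\C^N$, such that
\[
\ord\det\partial_vP=p<\infty,\qquad \ord\det\partial_u\Phi=m<\infty,\qquad \ord P(\Phi)\ge e .
\]

\begin{lemma}\label{L1}
Every family satisfies $p+hm\ge\Lambda_\C e$. Equality holds for some family with $e>0$.
\end{lemma}

\begin{proof}
Use $h$ independent copies of $u$ to map into $\mathcal P\times\C^{Nh}$. The Jacobian has order $p+hm$, and $I'$ has order at least $e$. Near a generic point of $\{t=0\}$, the map lifts to a log resolution of $I'$. Suppose that the equation of each divisor $E$ acquires order $q_E$. Then
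\[
p+hm\ge\sum q_E(k_E+1)\ge\Lambda_\C\sum q_Ea_E\ge\Lambda_\C e .
\]

Conversely, let $E=\{z_1=0\}$ attain the threshold, in coordinates at a generic point of $E$. Substitute $z_1=t(1+\zeta_1)$ and $z_i=\zeta_i$ for $i>1$. This gives a map $(P,b_1,\dots,b_h)$ whose $\zeta$-Jacobian has order $k_E+1$, with all $\ord P(b_j)\ge e:=a_E$.

Choose a $D\times D$ minor of $\partial_\zeta P$ of least order, and move to a generic point of $\{t=0\}$. By Cramer's rule, $\ker\partial_\zeta P$ extends holomorphically across $t=0$. By the Frobenius theorem, there are coordinates $(v,\tilde u)$, holomorphic in $t$, in which $P=P(t,v)$.

Let $m$ be the least order of an $N\times N$ minor of any of the matrices $\partial_{\tilde u}b_j$. Laplace expansion gives $k_E+1\ge p+hm$. Keep the $b_j$ and the $N$ variables that attain $m$, and fix the remaining $\tilde u$-variables at generic values. The resulting family has $p+hm\le\Lambda_\C e$.
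\end{proof}

In Steps 3--5 we assume that $\Lambda_\C<h$, and we fix a family with $p+hm=\Lambda_\C e$ and $e>0$.

\subsubsection*{Step 3: rescaling}

Let $\cO$ be the localization of $\C\{t,v\}$ at $(t)$. It is a discrete valuation ring, and we denote its fraction field by $\K$. We call an object \emph{integral} if its coefficients lie in $\cO$, and \emph{primitive} if in addition they are not all divisible by $t$.

For two $\cO$-lattices in a $\K$-space, let $[L_1:L_2]$ be the order of the determinant that expresses a basis of $L_2$ in a basis of $L_1$. This index is additive in chains of lattices and along flags of subspaces. It equals the length of $L_1/L_2$ when $L_2\subset L_1$. A subscript $V$ on a lattice denotes its intersection with the subspace $V$.

Put $c=0$ if $q=2$, and $c=\Phi(t,v,0)$ if $q=1$. Apply the Smith normal form to the lattice of linear forms $\ell$ with $\ord\ell(\Phi-c)\ge0$. We obtain
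\[
\Phi=g(\Psi),\qquad g(y)=c+\Gamma\operatorname{diag}(t^{w_i})\,y,\qquad \Gamma\in GL_N(\cO),\qquad w_1\ge\dots\ge w_N\ge0 ,
\]
where $\Psi$ is \emph{nondegenerate}: $\ord\ell(\Psi)=0$ for every primitive linear form $\ell$. If $q=1$, the same holds for primitive affine forms, because $\Psi=0$ at $u=0$.

Let $\mu_1\le\dots\le\mu_N$ be the Smith exponents of $\partial_u\Psi$. Nondegeneracy gives $\mu_1=0$, and we have
\begin{equation}\label{m}
m=\sum w_i+\sum\mu_i .
\end{equation}

Regard $\xi\in\cO^D$ as a vector field in $v$. Call it \emph{admissible} if the affine vector field $g^{-1}\xi g$ is integral. The linear part $\Xi$ of this field satisfies $\ord\Xi_{il}\ge w_l-w_i$. Its constant part is $-\Xi o-\xi o$, where $o=g^{-1}(0)$. Put $s_i=\max(0,-\ord o_i)$. The admissible fields then form a sublattice of index at most
\[
\sum_{i<l}(w_i-w_l)+S,\qquad S=N\max_is_i .
\]
Note that $S=0$ if $q=2$.

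For $N=2$ we use a smaller value of $S$. Replace $y_2$ by $y_2+\beta t^{w_1-w_2}y_1$, and then $y_1$ by $y_1+\beta'y_2$, with generic $\beta,\beta'\in\C$. This preserves the form of $g$ and gives $\ord o_1\le\ord o_2\le\ord o_1+w_1-w_2$. The $i$th entry of the constant part now has order at least $\ord o_i$ whenever $\Xi$ is integral. So we may take $S=s_1+s_2$.

Let $B^x$ be the lattice of integral polynomials in $\mathcal P\otimes\K$, and let $T=\{\xi P:\xi\text{ admissible}\}$. We have shown that
\begin{equation}\label{index}
[B^x:T]\le p+\sum_i(N+1-2i)w_i+S .
\end{equation}

From now on we write polynomials in the variable $y=g^{-1}(x)$. For an integer $\sigma\ge0$, call $f$ \emph{$\sigma$-flat} if
\[
\ord(\partial^\beta f)(\Psi)\ge\ord f(\Psi)-\sigma|\beta|\qquad\text{for all }\beta .
\]
Differentiation in $u$ does not lower orders, so every polynomial is $\mu_N$-flat.

\begin{lemma}\label{L2}
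If $f\in T$ is $\sigma$-flat, then $\ord f(\Psi)\ge e-\sigma$.
\end{lemma}

\begin{proof}
Suppose that $f=(\xi P)\circ g$ has $\ord f(\Psi)=e-\sigma-\delta$ with $\delta>0$. Write $\xi\Phi=(\partial_u\Phi)\eta$. Since
\[
f(\Psi)=\xi\big(P(\Phi)\big)-\partial_u\big(P(\Phi)\big)\,\eta ,
\]
some entry $\eta_i$ has order at most $-\sigma-\delta$.

Move the base point in $v$ so that all denominators that are prime to $t$ become units. Let $v_s$ be the flow of $t^\sigma\xi$ for small complex $s$, and let a subscript $s$ denote evaluation at $v_s$. Admissibility implies that $g_{s'}^{-1}g_s$ is the identity modulo $t^\sigma$. Hence $g_{s'}^{-1}\Phi_s\equiv\Psi_{s'}$ modulo $t^\sigma$. Now
\[
P_0(\Phi_s)=P_s(\Phi_s)-t^\sigma\int_0^sf_{s'}\big(g_{s'}^{-1}\Phi_s\big)\,ds' .
\]
By flatness and Taylor's formula, this has order at least $e-\delta$.

Fix $u_i$ at a generic value and use $s$ as a variable in its place. By Cramer's rule at $s=0$, the Jacobian of $\Phi_s$ has order at most $m+\sigma+\ord\eta_i\le m-\delta$. Lemma~\ref{L1}, applied to $(P_0,\Phi_s)$, gives $\Lambda_\C e-h\delta\ge\Lambda_\C(e-\delta)$. This contradicts $\Lambda_\C<h$.
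\end{proof}

\subsubsection*{Step 4: the interpolation inequality}

Let $B=\cO[y]$. For $k\in\cD$, let $V_k\subset\K[y]$ be spanned by all monomials whose degree is at most $k$ and congruent to $k$ modulo $q$. Put
\[
\gamma=\lceil k/2\rceil+1,\qquad g_i=\begin{cases}(k-3)(i-1)+1,&k\ge3,\\0,&k\le2.\end{cases}
\]

\begin{lemma}\label{L3}
Let $X$ be a space of linear forms of dimension $\tau$, and let $V$ be a subspace of $V'=V_k\oplus y_N^{k+q-1}X$. Let $T'$ be a lattice in $V$ such that, for every $\sigma$, all $\sigma$-flat $f\in T'$ satisfy $\ord f(\Psi)\ge-\sigma$. Then
\[
[T':B_V]\le\sum_{i=2}^N(\kappa_k+1-\gamma-g_i)\,\mu_i+\tau\gamma\mu_N .
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\{f:\ord f(\Psi)\ge0\}\supset B$, and put $\chi(W)=[\mathcal L_W:B_W]$. This quantity increases with $W$. We bound $\chi(V')$ and $[T':\mathcal L_V]$ separately. Write $\bar\mu_i=\mu_1+\dots+\mu_i$.

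\smallskip\noindent\emph{(a) Choice of points.}
For each $i$, choose $i$ columns of $\partial_u\Psi$ that contain a minor of order $\bar\mu_i$. These columns have Smith exponents $\mu_1,\dots,\mu_i$.

Choose successively $p_i=\Psi(t,v,u^{(i)})$, $i=1,\dots,N$, with $u^{(i)}\in\C^N$ generic. Let $E_i$ be the saturated span of the $i$ chosen columns at $u^{(i)}$. We require that $p_1,\dots,p_N$ form a basis of $\cO^N$. We also require that $E_i$ be complemented in $\cO^N$ by the vectors $p_l$, $l>i$, if $q=2$, and by the vectors $p_l-p_i$, $l>i$, if $q=1$. At each stage, the new point must avoid finitely many hyperplanes modulo $t$, and these are linear if $q=2$. Nondegeneracy makes this possible.

Let $\ell_1,\dots,\ell_N$ be the dual basis, and put $z=1-\sum\ell_i^q$. Give $z$ weight $q$ and each $\ell_i$ weight $1$. The monomials in $z,\ell_1,\dots,\ell_N$ of weight $k$ form a basis of $B_{V_k}$. Let $W_i$ be the span of those that involve only $z,\ell_1,\dots,\ell_i$.

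Each $f\in W_i$ equals $\ell_i^k\,\hat f(\pi_i)$ for a polynomial $\hat f$, where
\[
\pi_i=(z/\ell_i^q,\ \ell_1/\ell_i,\dots,\ell_{i-1}/\ell_i),\qquad \pi_i(p_i)=0 .
\]
The kernel of $d\pi_i$ at $p_i$ is the complement of $E_i$ specified above. Let $\psi_i$ be $\pi_i\circ\Psi$, as a function of the $i$ chosen variables. Its Jacobian at $u^{(i)}$ therefore has Smith exponents $\mu_1,\dots,\mu_i$.

At generic $u$, this Jacobian has determinant of order at most $\bar\mu_i$ and cofactors of order at least $\bar\mu_{i-1}$. So each derivative of $\hat f$ lowers the order by at most $\mu_i$. In particular, every element of $W_i$ is $\mu_i$-flat. Since $\mu_1=0$, it follows that $\chi(W_1)=0$.

Let $d_i(j)$ be the number of monomials of weight $j$ in $z,\ell_1,\dots,\ell_i$. Put
\[
\beta_i=d_i(k-1)=\dim W_i/W_{i-1},\qquad c_i=\sum_{j\ge1}d_i(k-1-j)=d_{i+1}(k-2).
\]
Thus $c_i$ is the total exponent of $\ell_1$ in the monomials of weight $k-1$. We have $\beta_i+c_i=\beta_{i+1}$. Moreover, $\beta_{N+1}$ equals $\kappa_k$ if $q=2$, and $\kappa_k+1$ if $q=1$. By telescoping,
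\begin{equation}\label{tele}
\sum_{i=2}^N(\beta_i\mu_i+c_i\bar\mu_i)=\beta_{N+1}\sum_{i=2}^N\mu_i .
\end{equation}

\smallskip\noindent\emph{(b) For $i\ge2$, we have $\chi(W_i)\le\chi(W_{i-1})+c_i\bar\mu_i-g_i\mu_i$.}
Expand at $u^{(i)}$ in the chosen variables. If $q=1$, give them all weight $1$, put $s=0$, and let $A$ be the Jacobian of $\psi_i$.

If $q=2$, make a change in $GL_i(\cO)$ so that the first component of $\psi_i$ has linear part $t^su_i$. Give $u_i$ weight $2$ and the other variables weight $1$. Let $A$ be the Jacobian of the other components in the other variables.

In both cases $\ord\det A=\bar\mu_i-s$. Inverting the block triangular Jacobian shows that the largest Smith exponent $\mu'$ of $A$ is at least $\mu_i-s$.

Truncate $f(\Psi)$ to its terms of weight less than $k$. This maps $W_i/W_{i-1}$ isomorphically onto the space of truncated series, and it maps $\mathcal L$ to integral series. The map is block triangular with respect to the weight and, if $q=2$, the power of $u_i$. Its determinant has order $c_i\bar\mu_i-\Delta s$, where for $q=2$
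\[
\Delta=c_i-\sum_{j\ge1}d_i(k-1-2j)\ge d_i(k-2)\ge0 .
\]
This proves (b) for $k\le2$.

Let $k\ge3$. The forms of weight $1$ in $z,\ell_1,\dots,\ell_{i-1}$ make up a space $Z$ of dimension $n'=i+1-q$. Choose a primitive $\ell\in Z$ whose pullback by $A$ is divisible by $t^{\mu'}$, and put
\[
W'=W_{i-1}\oplus\ell_i\,\ell^{k-2}Z .
\]
The truncations of an integral basis of $\ell_i\ell^{k-2}Z$ span a lattice of index at least $((k-2)n'+1)\mu'$ in its saturation. Passing to the quotient by $W'$ gives
\[
\chi(W_i)-\chi(W')\le c_i\bar\mu_i-\Delta s-((k-2)n'+1)\mu'\le c_i\bar\mu_i-((k-2)n'+1)\mu_i .
\]
For $q=2$, the last step uses $\Delta\ge\binom{k-2+n'}{n'}\ge(k-2)n'+1$.

Next apply the formal derivative $\partial/\partial\ell_i$, with $z$ held fixed. It maps $W'$ onto $\ell^{k-2}Z$ with kernel $W_{i-1}$. By (a), it lowers the order at $\Psi$ by at most $\mu_i$. By nondegeneracy, the order at $\Psi$ of an element of $\ell^{k-2}Z$ is the least order of its coefficients. Thus $\chi(W')\le\chi(W_{i-1})+n'\mu_i$. Since $n'\ge i-1$, this proves (b).

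\smallskip\noindent\emph{(c) We have $\chi(V')\le\chi(V_k)+\tau(\gamma-1)\mu_N$.}
Let $f\in\mathcal L_{V'}$, with top-degree part $y_N^{k+q-1}\ell$. Consider the one-variable polynomial $\zeta\mapsto f(\zeta\Psi)$. Its derivatives of order less than $\gamma$ have order at least $-(\gamma-1)\mu_N$ at $\zeta=1$. The same holds at $\zeta=-1$ if $q=2$, because $f$ is odd. It holds at $\zeta=0$ if $q=1$, because $0$ is a value of $\Psi$.

These are $2\gamma>k+q$ Hermite data, so the leading coefficient $\Psi_N^{k+q-1}\ell(\Psi)$ obeys the same bound. By nondegeneracy, so do the coefficients of $\ell$. This proves (c).

\smallskip\noindent\emph{(d) We have $[T':\mathcal L_V]\le\sum_{i\ge2}(\beta_i-\lceil k/q\rceil)\mu_i+\tau\mu_N$.}
Since $\mu_1=0$, some component $\phi$ of $\pi_i$ has a unit derivative at $u^{(i)}$ in one of the $u$-variables. Let $C_i\subset W_i$ be spanned by the $\ell_i^k\phi^j$ with $0\le j<\lceil k/q\rceil$. The first $\lceil k/q\rceil$ Taylor coefficients in that variable vanish on $W_{i-1}$. On the given basis of $C_i$, they form a matrix that is invertible over $\cO$.

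Put $U_i=W_i\oplus C_{i+1}\oplus\dots\oplus C_N$ for $i<N$, and $U_N=V'$. These spaces are nested. Let $i<N$ and $f\in U_i\cap\mathcal L$. The Taylor coefficients show successively that the components of $f$ in $C_N,\dots,C_{i+1}$ are integral. Its component in $W_i$ then lies in $\mathcal L$.

It follows that every element of $U_i$ is $\mu_i$-flat, and this also holds for $i=N$. Hence $T'\cap U_i\subset t^{-\mu_i}\mathcal L$. Adding indices along the flag $U_i\cap V$ gives
\[
[T':\mathcal L_V]\le\sum_{i\ge2}\mu_i\dim U_i/U_{i-1},
\]
which is (d).

Finally, add (b), (c) and (d). The lemma follows from \eqref{tele} and the inequality $\beta_{N+1}-\lceil k/q\rceil\le\kappa_k+1-\gamma$.
\end{proof}

\subsubsection*{Step 5: cancelling the unknown axes}

We use the corners \eqref{corner} with $k\ge N$. If $N\notin\cD$, we also use the corner $k=n=N-1$. Fix one of them, write $h'=h_{k,n}$, and put
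\[
j=N-n,\qquad \tau_-=\frac{j(j-1)}k\le j-1,\qquad \tau_+=\frac{n(n+1)}{k+q}\le n .
\]
Substitution in \eqref{F} gives
\begin{equation}\label{val}
F_{k,n}(h')=F_{k,n+1}(h')=D_k-\tau_-+\tau_+ .
\end{equation}

Round $\tau_\pm$ at random to adjacent integers $R_\pm$ with means $\tau_\pm$. Form a set $\Theta$ from $\{\alpha:|\alpha|\in\cD,\ |\alpha|\le k\}$ as follows. Remove the exponents of $y_1^{k-1}y_l$ for $1\le l\le R_-$, and add those of $y_N^{k+q-1}y_{N+1-l}$ for $1\le l\le R_+$. Then $\mathbb E|\Theta|=F_{k,n}(h')$. We claim that
\begin{equation}\label{cancel}
\mathbb E\sum_{\alpha\in\Theta}\alpha\cdot w\le\sum_i\big(\kappa_k+2(i-j)\big)w_i=\sum_i(h'-N+2i-1)w_i .
\end{equation}

To see this, compare the expected sum of the removed exponents with the vector $(2(j-i))_{i<j}$. Both have total $j(j-1)$. For $1\le l<j$, their entries beyond the $l$th add up to $(\tau_--l)^+$ and $(j-l)(j-l-1)$, respectively. The first number is at most the second. Since $w$ is decreasing, the expected weight removed is at least $\sum_{i<j}2(j-i)w_i$. In the same way, the expected weight added is at most $\sum_{i>j}2(i-j)w_i$. This proves \eqref{cancel}.

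Let $V$ be spanned by the $(y-o)^\alpha$ with $\alpha\in\Theta$. The lattice $B^x_V$ has the basis $(\Gamma^{-1}x)^\alpha=t^{\alpha\cdot w}(y-o)^\alpha$. We next show that
\begin{equation}\label{shift}
[B^x_V:B_V]\ge S-\sum_{\alpha\in\Theta}\alpha\cdot w .
\end{equation}
This is clear if $q=2$, since then $o=0$. If $q=1$, we need a maximal minor of order at most $-S$ in the coefficient matrix of the $(y-o)^\alpha$.

The monomials in $\Theta\cup\{|\alpha|\le1\}$ span a translation-invariant space, on which translation has determinant $1$. By Jacobi's identity, the minors in question are, up to sign, the maximal minors of the map $f\mapsto(f(o),\nabla f(o))$ on these monomials. The monomials $1,y_ly_1,\dots,y_ly_N$ give the minor $\pm2o_l^N$, which suffices for a suitable $l$. (If $S=0$, use $1,y_1,\dots,y_N$.)

These monomials are available unless $N=k=2$ and $n=0$. In that case $1,y_1,y_2,y_1y_2$ give the minors $1$, $\pm o_1$ and $\pm o_1o_2$. One of them has order at most $-s_1-s_2=-S$. This proves \eqref{shift}.

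By Lemma~\ref{L2}, we may apply Lemma~\ref{L3} to $T'=t^{-e}T_V$, with $\tau=R_+$. Also,
\[
[B^x:T]\ge[B^x_V:T_V]=[B^x_V:B_V]-[T':B_V]+e|\Theta| .
\]
Take expectations, and use \eqref{m}, \eqref{index}, \eqref{cancel} and \eqref{shift}. The unknowns $w_i$ and $S$ drop out, leaving
\begin{equation}\label{key}
p+h'm\ \ge\ eF_{k,n}(h')+\sum_{i=2}^N(\gamma+g_i+2n-N)\,\mu_i-\tau_+\gamma\,\mu_N .
\end{equation}

We check that the coefficients of the $\mu_i$ are non-negative, with one exception. Since $\gamma+g_i\ge k$, each coefficient in the sum is non-negative at our corners. The full coefficient of $\mu_N$ is concave in $n$, and for $k\ge N$ it is non-negative at $n=0$. It therefore suffices to consider $n=N-1$. Since $k+q\ge N+1$, it is enough that
\begin{equation}\label{check}
\gamma+g_N+N-2\ \ge\ \gamma\,\frac{N(N-1)}{N+1}.
\end{equation}
If $k\le2$, then $N=2$, and \eqref{check} reads $2\ge4/3$. If $k\ge3$, the left side is $\gamma+(k-2)(N-1)$. The inequality then holds in the following cases:
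\begin{itemize}
\item $k\ge6$, because $k-2\ge\gamma$;
\item $k=5$, where $\gamma=4$ and $N\le6$;
\item $k=4$, where $\gamma=3$ and $N\le4$;
\item $k=3$ and $N\le3$, where $\gamma=3$.
\end{itemize}
Consequently,
\begin{equation}\label{final}
p+h'm\ge eF_{k,n}(h')
\end{equation}
at all our corners, except possibly when $\cD=\cD_o$, $N=4$ and $k=n=3$.

At the exceptional corner, $h'=19$ and the coefficient of $\mu_4$ in \eqref{key} is $-6/5$. At the next corner, $h_{5,0}=83$, this coefficient is $7$. Both corners lie on the line $F_{5,0}$. Averaging the two inequalities gives $p+51m\ge eF_{5,0}(51)=52e$. In this case we use $h'=51$ in place of the exceptional corner.

\subsubsection*{Step 6: conclusion}

The first corner $h'$ in our list satisfies $h'\ge N$, and the value of $F$ there is at least $h'$. Indeed, if $N\in\cD$, then $h'=\kappa_N-N+1$ and the value is $D_N-N+1$, with $D_N\ge\kappa_N\ge2N-1$. If $N\notin\cD$, then $h'=\kappa_{N-1}+N-1$. The value is at least $D_{N-1}$, and the linear monomials alone contribute $N-1$ to $D_{N-1}-\kappa_{N-1}$. In the exceptional case, $52\ge51$.

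Suppose that $\Lambda_\C<h$. If $h\le h'$, then $p\ge0$ gives
\[
p+hm\ge\frac h{h'}(p+h'm)\ge he ,
\]
a contradiction. So $h$ lies between two consecutive corners. By \eqref{val} and the identity $F_{k,N}=F_{k+q,0}$, they lie on a common line $F_{k,n}$. Interpolating \eqref{final} gives $\Lambda_\C\ge F_{k,n}(h)$.

Together with Step 1, this shows that $\Lambda_\C=\Lambda=h$ for $h\le N$. For $h\ge N$, it shows that $\Lambda_\C=\Lambda$ is the minimum of $h$ and all the $F_{k,n}(h)$. In partic, every $F_{k,n}(N)$ is at least $N$. Hence lines of slope at least $1$ do not affect the minimum for $h\ge N$, and lines of slope less than $1$ do not affect it for $h\le N$. This proves \eqref{trade}. \qed

\subsection{Proof of Theorem~\ref{T3}}\label{pf3}

By compactness, $2\lambda$ is the least local volume exponent at a parameter $\theta_0$ with $f_{\theta_0}=f_*$.

\subsubsection*{Step 1: reduction to moments}

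Changing the signs of both $a_j$ and $b_j$ does not alter a unit. We may therefore group the units of $\theta_0$ and of $f_*$ at centers $\beta_0=0,\beta_1,\beta_2,\dots$ that are distinct up to sign. For $\theta$ near $\theta_0$, Taylor expansion gives
\[
f_\theta-f_*=\sum_{i,\alpha}c_{i,\alpha}\,\varphi_{i,\alpha},\qquad \varphi_{i,\alpha}(x)=\frac{x^\alpha}{\alpha!}\tanh^{(|\alpha|)}(\beta_i\cdot x).
\]
Here $c_{i,\alpha}=\sum a_j(b_j-\beta_i)^\alpha$, summed over group $i$, and a true unit enters with weight $-a^*$. For $i=0$, only odd $|\alpha|$ occur.

The $\varphi_{i,\alpha}$ are linearly independent. To see this, restrict a finite relation to a generic line through the origin and continue it meromorphically. The pole nearest the origin belongs to a single group, and its orders separate the values of $|\alpha|$. This eliminates the groups $i\ge1$ one by one. What remains is a relation among distinct monomials, because the odd Taylor coefficients of $\tanh$ are non-zero.

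Suppose that all $b_j$ are within $\delta$ of their centers. For group $0$, replace $a_j\delta_{b_j}$ by $\frac12a_j(\delta_{b_j}-\delta_{-b_j})$, so that its even moments vanish. In each group, reduce the powers of each centered coordinate modulo the monic polynomial that vanishes at the atoms. This writes every $c_{i,\alpha}$ as a combination of finitely many fixed moments $c_{i,\alpha'}$, $\alpha'\le\alpha$, with coefficients $O((2\delta)^{|\alpha|-|\alpha'|})$. Therefore
\[
f_\theta-f_*=\sum_{i,\alpha'}c_{i,\alpha'}\big(\varphi_{i,\alpha'}+O(\delta)\big),
\]
and $\|f_\theta-f_*\|\asymp\max|c_{i,\alpha'}|$ for small $\delta$.

Different groups involve disjoint variables, so their exponents add. A group of $h$ units without a true unit has an ideal that contains its odd moments. Its exponent is thus at least $\Lambda_o(h)$, by the statement about the complex threshold in Theorem~\ref{T2}. Equality holds if the group is at the origin with all weights zero.

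\subsubsection*{Step 2: a group with a true unit}

Such a group has $h+1$ model units $(a_0,b_0),\dots,(a_h,b_h)$, for some $h\ge0$. Their weights at $\theta_0$ add up to $a^*$. We claim that the exponent is at least $N+1+\Lambda_c(h)$, with equality at the weights $(a^*,0,\dots,0)$.

First consider these special weights. Scale so that $a^*=1$, and take moments about $b_0$. The moments of degrees $0$ and $1$ can replace $a_0$ and $b_0$ as coordinates, and they contribute $N+1$. Write $b_j$ for $b_j-b_0$. The remaining ideal is the case $\eta=1$ of
\[
J_\eta=\Big(\sum_{j=1}^ha_jb_j^\alpha-\eta^{|\alpha|-1}\Big(\sum_{j=1}^ha_jb_j\Big)^\alpha:\ 2\le|\alpha|\le L\Big).
\]
Rescaling $a$ identifies all the $J_\eta$ with $\eta\ne0$, and $J_0$ is the ideal for $\cD_c$. The complex log canonical threshold is lower semicontinuous in families \cite{DK}. So the exponent of $J_1$ at the origin is at least $\Lambda_c(h)$.

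Conversely, Step 1 of Section~\ref{pf2} applies to $J_1$. The extra terms transform under linear changes of $b$ exactly as the moments do, and they have zero derivative at $a=0$. This proves the equality.

For general weights, we may assume that $a_0\ne0$ at $\theta_0$. By scaling and translation invariance, the exponent is unchanged if $(a^*,b^*)$ is also allowed to vary. Give all the variables independent smooth densities with small supports. Let $\mathbf v(b)=(b^\alpha)_{|\alpha|\le L}\in\R^d$. The moment vector is $X-X'+\sum_{j=1}^hZ_j$, where
\[
X=a_0\mathbf v(b_0),\qquad X'=a^*\mathbf v(b^*),\qquad Z_j=a_j\mathbf v(b_j).
\]
In terms of characteristic functions, Esseen's inequality bounds its small-ball probability by a constant multiple of
\begin{equation}\label{ess}
\epsilon^d\int_{|P|\le1/\epsilon}\big(|\phi_X|^2+|\phi_{X'}|^2\big)\prod_j|\phi_{Z_j}|\;dP .
\end{equation}

Let $Z_j^\circ$ be $Z_j$ with the density of $a_j$ replaced by one proportional to $((\delta-|a|)^+)^2$, where $\delta$ is small. The Fourier transform of this density is positive and comparable to $(1+|\omega|)^{-2}$. Hence $|\phi_{Z_j}|\lesssim\phi_{Z_j^\circ}$.

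After this replacement, each of the two integrands in \eqref{ess} is the non-negative characteristic function of a moment vector near special weights. For any random vector $Y$ with $\phi_Y\ge0$, we have
\[
\epsilon^d\int_{|P|\le1/\epsilon}\phi_Y\,dP\lesssim\Pr\{|Y|\le\epsilon\}.
\]
This follows by testing against a bump function with non-negative Fourier transform. The claim now follows from the special case.

\subsubsection*{Step 3: distributing the redundant units}

Every local exponent is at least $r(N+1)$ plus a sum of terms $\Lambda_o(h_i)$ or $\Lambda_c(h_i)$, with $\sum h_i=H-r$. Terms of the second kind occur only if $r\ge1$.

By \eqref{trade}, both $\Lambda_o$ and $\min\{\Lambda_o,\Lambda_c\}$ are concave and vanish at $0$. They are therefore subadditive, which gives the lower bound. It is attained by copying the true network and placing all redundant units at $(0,0)$, or all of them at $(0,b_1^*)$.

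Finally, let $N\ge3$, and suppose that $\Lambda_c(h)<h$. Then $h>N$, and $\Lambda_c(h)=G_c(w)$ for some $w$ with $\sum w_i<1$. Here the subscript on $G$ indicates the set of degrees in \eqref{G}. Keeping only the terms of degrees $1$ and $2$, we find
\[
G_c(w)-G_o(w)\ge\sum_{|\alpha|=2}(1-\alpha\cdot w)-\sum_i(1-w_i)=N\Big(\frac{N-1}2-\sum_iw_i\Big)\ge0 .
\]
Hence $\Lambda_o(h)\le\Lambda_c(h)$, by \eqref{upper}. \qed

\begin{thebibliography}{99}

\bibitem{AE05} K. Azarian and H. El Gamal, ``The throughput-reliability tradeoff in MIMO channels,'' arXiv:cs/0509021, 2005.

\bibitem{ZT03} L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inform. Theory}, 49:1073--1096, 2003.

\bibitem{Wbook} S. Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory}, Cambridge University Press, 2009.

\bibitem{W01} S. Watanabe, ``Learning efficiency of redundant neural networks in Bayesian estimation,'' \emph{IEEE Trans. Neural Networks}, vol. 12, 2001.

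\bibitem{AW05} M. Aoyagi and S. Watanabe, ``Resolution of singularities and the generalization error with Bayesian estimation for layered neural network,'' \emph{IEICE Trans.}, vol. J88-D-II, 2005.

\bibitem{AN12} M. Aoyagi and K. Nagata, ``Learning coefficient of generalization error in Bayesian estimation and Vandermonde matrix-type singularity,'' \emph{Neural Computation}, vol. 24, 2012.

\bibitem{A13} M. Aoyagi, ``Consideration on singularities in learning theory and the learning coefficient,'' \emph{Entropy}, vol. 15, 2013.

\bibitem{A19} M. Aoyagi, ``Learning coefficient of Vandermonde matrix-type singularities in model selection,'' \emph{Entropy}, vol. 21, 2019.

\bibitem{K26} Y. Kurumadani, ``Upper bounds for local learning coefficients of three-layer neural networks,'' arXiv:2603.12785, 2026.

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, ``A stationary set method for estimating oscillatory integrals,'' arXiv:2103.08844, 2021.

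\bibitem{BG} J. Bourgain and L. Guth, ``Bounds on oscillatory integral operators based on multilinear estimates,'' \emph{Geom. Funct. Anal.}, vol. 21, 2011.

\bibitem{Mu} M. Musta\c t\u a, ``Singularities of pairs via jet schemes,'' \emph{J. Amer. Math. Soc.}, vol. 15, 2002.

\bibitem{DK} J.-P. Demailly and J. Koll\'ar, ``Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds,'' \emph{Ann. Sci. \'Ecole Norm. Sup.}, vol. 34, 2001.

\end{thebibliography}
\end{document}
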